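# Every digraph has a pivot Gray code for its arborescences

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the spanning arborescences of any rooted digraph can be listed so that consecutive ones differ in the outgoing arc of exactly one vertex. This answers Exercise 7.2.1.6–102 of Knuth, and it implies that every connected graph has a pivot Gray code for its spanning trees. For all connected chordal graphs, with any root, we generate such a listing in constant amortized time.

## 1. Introduction

Let D be a finite digraph with a root r that every vertex can reach. An *arborescence*, called a *tree* below, chooses one out-arc at each vertex other than r without creating a cycle. In the *flip graph* F(D), two trees are adjacent if they differ at exactly one vertex. A *pivot Gray code* is a Hamilton path of F(D). An undirected graph is treated as a symmetric digraph.

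Knuth [5] asked whether a pivot Gray code always exists, and rated the question 46 out of 50. The best previous results concern special classes.

- Bonamy, Hoffmann, Legrand-Duchesne and Rote [2] proved existence for tournaments.
- Liu and Wong [6] gave algorithms with constant amortized time and O(n²) space for complete graphs, split graphs, and proper interval graphs rooted at the leftmost interval. They asked about proper interval graphs with an arbitrary root.
- The weaker undirected problem requires only that the two exchanged edges share a vertex. It was solved for fans [3], outerplanar triangulations [1] and complete graphs [7]. The general case is stated as open in [2].

We settle all three questions.

**Theorem 1.** For every rooted digraph D, the graph F(D) has a Hamilton path. In particular, the spanning trees of every connected graph can be listed so that each step exchanges two edges with a common vertex.

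"Path" cannot be replaced by "cycle", because the flip graph of a bidirected cycle is a path [8]. We claim no time bound in Theorem 1. The next theorem covers all the classes of [6], with the same bounds.

**Theorem 2.** Let G be a connected simple n-vertex graph in which every edge is a bridge or lies in a triangle, for example a chordal graph. For any root, a pivot Gray code can be generated in constant amortized time per tree, with O(n²) space and preprocessing time.

**Method.** We split the trees according to an arc e entering the root. The trees avoiding e are joined with a copy of one of their layers (Section 3), and the remaining trees form the flip graph of a smaller digraph. To connect the two parts, we carry a condition on one end of the path through the induction (Section 5). The exceptional instances are treated directly (Section 4).

The ladder paths in Section 3 extend standard constructions, also used in [2]. Sections 4 and 6 use Gray's reflection idea [4].

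## 2. Conventions

Loops and parallel arcs are allowed, and roots have no out-arcs. A graph is *traceable* if it has a Hamilton path. An arc is *useful* if it lies in some tree, and *useless* otherwise. A tree *nearly contains* a cycle if it contains all but one of its arcs. Every vertex counts as its own descendant.

We use four elementary facts. Versions of the first three appear in [2].

**(P1)** Every in-tree rooted at r extends to a tree. Hence u→y is useful exactly when y reaches r avoiding u. Every cycle is nearly contained in some tree, as one sees by taking a shortest path from the cycle to r.

**(P2)** F(D) is unchanged by deleting a useless arc. It is also unchanged by *contracting* a vertex u with a single out-arc u→y, that is, deleting u and redirecting its in-arcs to y.

**(P3)** A Hamilton path starting at a given tree still exists after an arc is duplicated. Visit the two copies of each affected tree consecutively.

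**(P4)** A *flip* at a tree T is an arc u→y outside T such that y is not a descendant of u. Two flips *conflict* if the head of each is a descendant of the other's tail. Their tails are then incomparable in T. Two flips that do not conflict span a triangle or a 4-cycle of F(D). Thus T is not a cut vertex if some flip at T conflicts with no other.

## 3. The twin lemma

Let G have a Hamilton path π from S to T. Let X⊆V(G) induce a traceable graph, and let z∈X. Form Ĝ from G by adding a copy X′ of G[X], the *rungs* xx′, and an edge x′y for each edge xy with x∈X and y∉X. Exchanging the *layers* X and X′ is an automorphism of Ĝ.

Call a vertex *attainable* if Ĝ has a Hamilton path from z′ to it.

**Lemma 3.**

(a) If T∉X and S has a neighbour in X′, then T is attainable.

Suppose instead that S,T∈X and that T is not attainable. Then:

(b) T′ is attainable, and if X≠V(G), then S is attainable.

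(c) If z is not a cut vertex of G[X], then z is attainable.

(d) For every t∈X−z, at least one of t,t′ is attainable.

(e) Every edge of G[X]−z has an attainable end.

*Proof.* A *segment* is a maximal subpath of π inside X. With its copy it forms a ladder. A *zigzag* crosses consecutive rungs in turn, and either its first or its last vertex may be prescribed. An *excursion* replaces a rung by a path that runs out along an adjacent interval in one layer and back in the other.

A path of G[X] is *straight* if it meets each segment in a subpath of that segment or not at all. Any two vertices in a connected union of segments are joined there by a straight path: follow a shortest sequence of segments.

Suppose one copy of a straight path has been reserved. We can still *follow π* through all remaining vertices. In each segment, use the other copy of the reserved subpath and zigzag outwards from it. The layers at the ends of a segment do not matter, since the adjacent vertices of π see both layers.

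**Parts (a) and (b).** For (a), take a straight path from z to a vertex whose twin is adjacent to S, choosing S itself if S∈X. Traverse its primed copy, step to S, and follow π.

When T∈X, the same construction ends at T or T′. This gives the first claim of (b).

If X≠V(G), the first and last segments differ. Some straight path from z reaches S avoiding the last segment, or reaches T avoiding the first. In the former case the final zigzag can be made to end at T, contrary to assumption. In the latter case, symmetrically, S is attainable.

**The last segment.** Write the last segment as I=[1,ℓ], with T=ℓ.

If X≠V(G), let K₀ be the component of G[X]−I containing S, and let b∈I be any vertex with a neighbour in K₀. From either vertex of rung b, take a straight path through K₀ to rung S, cross that rung, and follow π to either vertex of rung 1. This *handle* covers everything outside the ladder of I. We may also leave one reserved straight path, in either layer, in each other component of G[X]−I.

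If X=V(G), there is no handle, and [1,b] is read as empty.

A *link* is a pair of vertices of I with neighbours in a common component other than K₀.

**(A)** *Let ρ be a p–q path on I consisting of edges of G and at most one link. Suppose it contains ℓ or an edge of π. Then Ĝ has a Hamilton path from p′ to q if ρ has an odd number of vertices, and to q′ otherwise. If ρ meets [1,b] twice, both ends are possible.*

Traverse ρ, crossing the rung at each vertex and realizing the link by a reserved straight path. This gives the stated end. It remains to cover the other vertices. Regard 1,…,b and the handle as a cycle.

Suppose ρ meets [1,b] twice. Reroute it between its first and last vertices there, along the side of the cycle that contains the handle. The layers before and after the handle can be chosen independently, so both ends are possible. The new path contains 1, so each omitted interval can be covered by an excursion from its left neighbour.

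Otherwise let k₁<…<k_s be the vertices of ρ. Cover the handle and [1,max(b,k₁)]−k₁ from rung k₁ as follows: go to the cycle in one layer, zigzag around it, and return in the other layer. The handle removes any parity constraint.

There remain s possibly empty intervals J₁,…,J_s, with J_i following k_i. By hypothesis some J_i is empty. Cover the intervals before it by excursions from their right neighbours, and those after it from their left neighbours. This proves (A).

**(B)** *Let p∈I and q∈X∖I. Suppose that q∈K₀, or that one of our Hamilton paths joins rung p to a rung of I adjacent to the component of q, without a link through that component. Then each of p,p′ is joined to each of q,q′ by a Hamilton path.*

If q∈K₀, make an excursion over (p,ℓ], zigzag to rung 1, and follow π backwards to rung S. Finish along a straight path to q, reserved in the desired layer.

Otherwise, reserve a straight path in the component of q and append it to the given path. The result has the form

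P₁, y₁, [K], y₂, P₂, c̃, …, q̃.

Here K is the segment of q, and y₁,y₂∉X are its neighbours on π. The symbol [K] denotes the first passage through the ladder of K. The final part c̃,…,q̃ is a copy, in one layer, of a subpath of K from c to q.

We claim that the ladder of K splits into a path from its y₁-end to c̃ and a path from its y₂-end to the twin of q̃. Order K from the y₁-end.

- If c≥q, the two paths use opposite layers on [q,c] and zigzag elsewhere.
- If c<q, both paths zigzag, and the second covers (c,q) by an excursion from rung q.

Connect these two paths by the reversal of P₂ followed by y₂. This changes the end to the twin of q̃. Exchanging layers completes the proof of (B).

Applying (A) and (B) with p=ℓ shows that T would be attainable if z∉I or z=ℓ. Hence z∈I−ℓ. Applying (A) to z,…,ℓ shows that this path has an even number of vertices, and that every possible choice of b satisfies b≤z.

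**(C)** *If z=S, or if S and T are connected in G[X]−z, then z is attainable.*

If z=S, there is no handle, and one excursion suffices. Otherwise a T–S path avoiding z supplies an edge or link cd with c<z<d.

Apply (A) to z,z−1,…,c,d,…,ℓ. As T is not attainable, b≤c and this path has an even number of vertices. Comparing it with z,…,ℓ shows that [c,d] has even size.

Now apply (A) to z,z−1,…,c,d,d−1,…,z+1, using the empty interval between z−1 and z. The resulting Hamilton path starts with the edge z′z and ends at (z+1)′. Add the edge (z+1)′z′ and delete z′z. This proves (C), and hence (c).

**Parts (d) and (e).** For t∈X∖I, we show that both t and t′ are attainable. This follows from (A) and (B) unless the component of t differs from K₀ and attaches to I only at z. In that case it is a component of G[X]−z. Since G[X] is traceable, there is just one other component, and it contains S and T. So the path of (C) can be used in (B).

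For t∈I−z, apply (A) to the interval from z to t. This proves (d).

For (e), only an edge t₁t₂ inside I−z remains. Name its ends so that t₂ is not between z and t₁. Apply (A) to the interval from z to t₁, with and without t₂ appended. One of these two paths has an odd number of vertices. ∎

## 4. Chains

A *chain* has vertices q₀,…,q_{n+1}, with a *red root* q₀ and a *blue root* q_{n+1}. It has *spine arcs* q_i→q_{i−1} for 1≤i≤n, possibly with parallel copies. It may have arbitrary *up arcs* q_i→q_j with 1≤i<j.

It may also have one *ear*, consisting of vertices s₁,…,s_m with m∈{1,2}. The arcs leaving ear vertices are s₁→q_α and s_m→q_γ, where 0≤α≤γ≤n, together with s₁⇄s₂ if m=2. When there is an ear, we require that:

- arcs from q_i into the ear occur only for i≤α+1;
- no q_i with i≤α has an arc to the blue root.

A *forest* chooses one out-arc at each non-root vertex without creating a cycle. Each vertex takes the colour of its root. A forest is *all-blue* if every non-root vertex is blue. Sets of forests are regarded as graphs under flips.

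Let B be the set of forests in which q_n is blue. A *start forest* is a member of B containing all but one spine arc.

**Lemma 4.** Suppose B≠∅ and Theorem 1 holds for digraphs with fewer than |B| trees. Then B has a Hamilton path beginning at a start forest.

*Proof.* Identifying q₀ with q_n shows that B is a flip graph. By (P2) and (P3), we may repeatedly remove parallel copies of arcs leaving spine vertices, contract spine vertices with only one arc, and discard loops. The result is again a chain. So assume that each of q₁,…,q_n has a non-spine arc and no parallel out-arcs.

### 4.1 Chains without an ear

We claim that the set of all forests has a Hamilton path o₀,…,o_N such that o₀ is the spine, o_N is all-blue, and no vertex ever turns from blue to red.

Any such order has the following property.

**(∗)** *For a family H of vertices, consider the pairs (h,o_j) with h∈H blue in o_j. Join pairs with the same j, and join (h,o_j) to (h,o_{j+1}). If this graph is nonempty, it has a Hamilton path starting with j=N.*

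To see this, traverse the cliques in increasing order of j, keeping h fixed when j increases, and then reverse the path.

The claim follows by induction on n. Take the order for the chain with red root q₁. It lists the forests that use the spine arc of q₁. The other forests are all-blue, and they are the pairs in (∗) for the heads of the up arcs of q₁. Append them.

Only o₀ has q_n red, so o₁,…,o_N proves the lemma for chains without an ear.

### 4.2 Notation for an ear

Put p=q_{α+1}. The ear is at *level* k∈{0,…,m} if s₁,…,s_k point towards q_α and the other ear vertices point towards q_γ.

*Row* (i,k) means that the level is k and that p uses its spine arc (i=0) or an arc p→s_i. The row is *full* if i≤k, and *partial* otherwise. The full rows form a path:

- for m=1: (0,0), (0,1), [(1,1)];
- for m=2: (0,0), (0,1), [(1,1), (1,2)], (0,2), [(2,2)].

Bracketed rows are present when the corresponding arc exists. Call this the *row path*.

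Two degenerate cases reduce to Section 4.1. If α=γ, let K be the ear. If γ=α+1 and p has no up arc, let K be the ear together with p. In either case all arcs leaving K end at q_α. Thus B is the Cartesian product of the choices on K and the set B of the earless chain obtained by merging K into q_α. Traverse the first factor by levels in the first case, and by the row path in the second. Reflecting this order proves the lemma.

Assume from now on that neither case occurs. For 0≤c≤α, let D_c be obtained by deleting q₀,…,q_{c−1} and making q_c the red root. Among its forests define:

- B_c, those with q_n blue;
- G_c, the all-blue ones;
- B_c(h), those in which the non-root vertex h is blue.

If q_n is red, its path visits every spine vertex, so B_c(h)⊆B_c. We identify forests of D_{c+1} with the forests of D_c that use the arc q_{c+1}→q_c.

Write P₃ for the three-vertex path. We prove the following for c=α,…,0. Statement (I₀) gives the lemma.

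**(I_c)** B_c has a Hamilton path from a start forest to some E_c∈G_c. If G_c≅P₃, then E_c is not its middle.

**(II_c)** For every non-root h there is z∈B_c(h) such that (B_c∖B_c(h))∪{z} has a Hamilton path from a start forest to z. If B_c(h)≅P₃, then z and E_c are not both its middle.

The last condition is automatic if z∉G_c or B_c(h)=G_c.

### 4.3 The case c=α

If p=q_n, then B_α is the path of levels m,…,0. All its members are start forests, and each B_α(h) is a terminal subpath. Both statements follow.

Otherwise take the order o₀,…,o_N of Section 4.1 for the chain above p, with p as red root. Call o_j *column j*. Let J be the final interval of columns in which q_γ is blue, with J=∅ if q_γ=p. Then B_α consists of:

- the full rows in columns 1,…,N;
- the partial rows in the columns of J;
- at each level, a copy of the possibly empty set Y of choices in which p uses an up arc.

By (∗), fix a Hamilton path of Y starting in column N. Let Y_k consist of the partial rows and the copy of Y at level k. Property (∗) also applies to Y_k. Our assumptions give G_α=Y₀≠∅. Rows (0,k) in column 1 are start forests.

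We use one fact about grids.

**(G)** *The full rows over an interval of columns have a Hamilton path from row (0,0) or (0,1) in the first column to the last row in the last column.*

If either dimension is odd, snake from corner to corner. If both are even, start in the second row. Cover the first two rows of the first two columns by a U-shape, and zigzag through the rest of those two columns. Then snake column by column.

**Proof of (I_α).** First suppose p→s_m is absent. Each level k has a Hamilton path from row (0,k) in column 1: cover its full rows column by column, then cover Y_k by (∗). Levels m and m−1 are copies of each other.

- If m=1, zigzag between the two levels along this path, choosing the initial level so as to finish at level 0.
- If m=2, traverse level 2, return through level 1, and traverse level 0.

Now suppose p→s_m is present. Apply (G) to columns 1,…,N, ending in row (m,m). Traverse Y at level m, return through Y at level m−1, and descend row (m,m−1) from column N, omitting empty parts. For m=1 this finishes the path. For m=2, flip s₁, ascend row (2,0), and cover the rest of Y₀ by (∗). If J=∅, this last stage simply traverses Y.

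In every case E_α is an end of a Hamilton path of Y₀, as required.

**Proof of (II_α).** There are four cases.

1. *h lies above p.* Apply (G) to those columns among 1,…,N in which h is red, and step into the next column. If there are none, let z be row (0,0) in column 1. In z the vertex p is red, so z∉G_α.

2. *h=p.* If Y≠∅, apply (G) to columns 1,…,N and step into Y. If Y=∅ and p→s_m exists, apply (G) and flip s_m. Otherwise m=2, and the only non-spine arc of p is p→s₁. Snake row by row through the five full rows, from (0,2) in column 1 to (0,0) in column N, and flip p. In each case, either z has positive level, or p→s₁ is the only non-spine arc of p and B_α(p)=G_α.

3. *h=s_m.* Apply (G) to the columns among 1,…,N outside J. If there are none, start at (0,m) in column 1. Cover the rest of level m column by column and then through Y. Finally flip s_m. If m=2, then z∉G_α.

4. *h=s₁ and m=2.* If p→s₂ is absent or J=∅, stop the path of (I_α) when s₁ first becomes blue.

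   Otherwise apply (G) to the columns among 1,…,N outside J, or start at (0,1) if there are none. Snake through the columns of J along the row path with (0,0) removed. In column N, insert the copies of Y at levels 1 and 2 as an excursion from the edge joining these levels. The snake ends in row (0,1) or (2,2). Step to row (2,1), descend it, and flip s₁.

It remains to check the last condition of (II_α) for h=s₁, with either value of m. The set B_α(s₁) consists of Y₀ and row (0,0) over J.

- If J=∅, this set equals G_α.
- If J≠∅ and p has an arc into the ear, the set contains a 4-cycle when |J|≥2. When |J|=1, it contains a triangle or has just two vertices. So it is not P₃.
- If p has no arc into the ear, the set has a Hamilton path ending at E_α.

### 4.4 The step from c+1 to c

Put q=q_{c+1}. A forest of D_c is all-blue exactly when q uses a non-spine arc, so B_c=B_{c+1}⊔G_c. Each non-spine arc of q gives a neighbour of E_{c+1} in G_c.

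The graph G_c is a flip graph with fewer than |B| vertices, so it has a Hamilton path from some S to some T. Let q→h be the arc used by S. By the definition of a chain, h is not a root. Let X⊆G_c consist of the forests using this arc. It is a smaller flip graph too, and its twin X′ is B_{c+1}(h).

Statement (II_{c+1}) gives a path that covers B_{c+1}∖X′ and enters X′ at some z′. Apply Lemma 3 with G=G_c. If no vertex of G_c is attainable, parts (a), (b), (c) and (e) show that G_c is a traceable star with a cut vertex. Hence G_c≅P₃. In all other cases (I_c) follows.

Suppose G_c≅P₃. If E_{c+1} is adjacent to an end of G_c, append G_c to the path of (I_{c+1}). Otherwise q has only one non-spine arc, X=G_c, and E_{c+1} is the middle of X′. Then z′ is an end of X′ by (II_{c+1}). Traverse X′ and return through X. This proves (I_c).

For (II_c), the vertex q has B_c(q)=G_c, so use the path of (I_{c+1}) and any neighbour of E_{c+1} in G_c. For every other vertex, reuse the path of (II_{c+1}), whose end lies outside G_c. ∎

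## 5. Proof of Theorem 1

Fix an arc a lying on a cycle. A *route* is a cycle through a, read from the head of a and ending with a.

Let Γ be a set of arcs other than a, with distinct tails. Require that, for each u→u* in Γ, every route visits u and later u*. A route is *allowed* if it contains Γ.

Any route can be made allowed, without adding vertices, by replacing its u–u* sections with the arcs of Γ. These sections do not overlap, because a vertex skipped by one replacement is not on every route.

Let Ω be the set of trees that nearly contain an allowed route.

**Proposition 5.** For every such (D,a,Γ), the graph F(D) has a Hamilton path with an end in Ω.

Theorem 1 follows by adding a loop a at a non-root vertex and taking Γ=∅.

*Proof.* Take a counterexample with the fewest trees and, subject to that, with 2|E(D)|−|Γ| minimum. Theorem 1 then holds for all digraphs with fewer trees. By (P1), D has at least two trees.

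### Step 1. Reductions

A useless arc missed by an allowed route could be deleted. So every useless arc lies on every allowed route. By (P1), there is at most one useless arc.

A vertex with a single out-arc could be contracted, dropping that arc from Γ. If the arc is a, its predecessor on an allowed route becomes the new a and is dropped from Γ. Allowed routes of the new instance lift to allowed routes of the old one. Hence every non-root vertex has at least two out-arcs.

If there is a useless arc and its tail x has exactly one other out-arc, which goes to r, put R={r,x}. Otherwise put R={r}.

An *exit* is an arc from outside R into R. Every exit is useful, and its tail has another useful arc. So there are at least two exits.

Exits have distinct tails. Indeed, two exits with the same tail become parallel when R is merged into r. Deleting one that is missed by an allowed route, and applying (P3), would contradict minimality.

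### Step 2. Splitting at an exit

Let e be an exit, with tail v, that is missed by an allowed route. By minimality, G=F(D−e) has a Hamilton path from some S to some T∈Ω.

For a useful arc g=v→h other than e, let D_g be obtained by deleting all other out-arcs of v. Put X_g=F(D_g), which is traceable. Replacing g by e gives its twin X′_g. Thus F(D) contains the graph Ĝ of Section 3. The remaining trees form the set

Z_g = {trees containing e in which h is a descendant of v}.

**Claim.** If Z_g≠∅, it has a Hamilton path with an end adjacent to X′_g.

Use (P2) to merge R into r. Delete the out-arcs of v, redirect all arcs entering r to h, delete r, and make v the root. The flip graph of this digraph is Z_g.

Since g is useful, h originally reaches r avoiding v. Take the redirected last arc of such a path as the distinguished arc. By minimality, Z_g has a Hamilton path with an end that nearly contains a cycle through this arc.

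Undoing the redirection, this end contains all but one arc of an h–r path avoiding v. Flipping in the missing arc gives a tree in X′_g. This proves the claim.

Let z′ be this neighbour, or any member of X′_g if Z_g=∅. Since D is a counterexample, no member of Ω is attainable from z′.

Let f be the arc of T at v. Lemma 3(a), applied to each useful g≠e,f at v, gives:

**(F1)** Every out-arc of v other than e and f ends at a descendant of v in S.

In particular, S uses f. From now on put X=X_f, with its corresponding vertex z. Parts (b)–(e) of Lemma 3 give:

**(F2)** T′∉Ω. If v has a useful arc other than e and f, then S∉Ω.

**(F3)** If z∈Ω, then z is a cut vertex of X.

**(F4)** If t∈X and t,t′∈Ω, then t=z. Every edge inside X∩Ω contains z.

Since T∈Ω and T′∉Ω, an allowed route nearly contained in T uses f. So D_f contains an allowed route, and therefore contains Γ.

### Step 3. Every exit tail lies on every route

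Suppose a route avoids the tail v of an exit e. Then so does an allowed route C. Split at e.

By (P1), some tree t∈X nearly contains C. Its twin does too, so (F4) says that z is the only such tree. Hence every flip at z in X has its tail on C.

These tails are pairwise comparable in z. By (P4), z is not a cut vertex of X, contradicting (F3).

### Step 4. Choosing the exit

*If R={r}*, there are two exit tails on an allowed route. Breaking the route at either one shows that all its arcs are useful. So D has no useless arc.

The exit tails occur in the same order on all routes, since otherwise parts of two routes would combine to avoid one of them. Let v be the first tail, e its exit, and x any other exit tail.

*If R={r,x}*, then x lies on every allowed route, and hence on every route. No exit ends at r, since breaking an allowed route at its tail would make the useless arc useful. So a route contains at most one exit. Choose an exit e missed by an allowed route, and let v be its tail.

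In both cases, x and v are distinct and lie on every route, x has an arc to r, and all arcs with tails outside R are useful.

Split at e, and let C be a shortest allowed route in D_f. A *shortcut* is an arc that goes forward along C and skips at least one vertex. Only v can have a shortcut.

We will reach a contradiction whenever the following holds.

**(★)** After deleting the shortcuts at v and redirecting a to a new red root, D is a chain with spine C and blue root r.

Indeed, if v has no shortcut, the set B of this chain is F(D). Its start forests nearly contain C, so Lemma 4 gives a contradiction.

Otherwise let g=v→h be a shortcut reaching farthest along C. No arc and no passage through the ear jumps forward over v or h. So every route visits v and later h. Also f∉Γ, because a route skips its head. Thus Γ∪{g} defines a smaller instance whose set Ω is contained in ours, again a contradiction.

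If every non-root vertex lies on C, then (★) holds. So some non-root vertex lies outside C.

### Step 5. The remaining vertices form an ear

Number the vertices of C backwards, starting from c₁=x, and put c₀=r. Breaking C at x gives the path

Q: c_n→c_{n−1}→…→c₁→c₀.

Write v=c_j, and let c_i be the head of a. The route order of C is c_i,…,c₁,c_n,…,c_{i+1}.

The trees containing Q form a set Φ⊆X∩Ω. This set is the flip graph obtained by merging Q into the root, so it is connected by minimality. By (P1), every arc with its tail outside C occurs in a member of Φ. So |Φ|≥2, and (F4) makes Φ a star centred at z.

Each non-root vertex outside C therefore has a flip at z, and by (P4) any two such flips conflict. So each of these vertices has exactly two out-arcs. They are pairwise incomparable, and hence are leaves of z. The head of each such flip must then equal the tail of every other, so there are at most two of them.

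Thus these vertices form an ear of one or two vertices. Its two arcs to C end at c_b and c_d, with b≤d. By Step 3, neither end lies in R.

By (F3), z is a cut vertex of X. This has two consequences.

**(i)** *For k≠j, the only arc from c_k to a vertex c_l with l<k is its arc in Q.* Any other such arc would be a flip to an ancestor. Such a flip conflicts with nothing, contrary to (P4).

**(ii)** *No c_k with k>d has an arc into the ear.* By (i), every flip at z in X ends in the ear, at c_b, or at c_d. None of these vertices is a descendant of c_k. For k≠j, an arc from c_k into the ear would therefore conflict with nothing.

For k=j>d, what we have just proved shows that every v–r path in D_f visits both c_d and c_b. So no ear vertex is a descendant of v in S, and (F1) excludes the arc.

### Step 6. The two positions of the ear

**Case 1: b≤i<d.** Here c_b precedes c_d in the route order.

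An arc from c_k into the ear with 2≤k≤i would give a route avoiding x, which is impossible.

An arc from x into the ear gives a route avoiding c_{d+1},…,c_n. If d<n, this forces c_n≠v. Then c_n has only one out-arc by (i) and (ii), contrary to Step 1. So such an arc exists only when d=n, that is, when x immediately precedes c_d.

Consequently, all arcs from C into the ear start at the predecessor of c_d or later in the route order. Arcs into r start at x or, when R={r}, at the earlier vertex v. Both precede c_d. Thus (★) holds with q_α=c_d and q_γ=c_b, a contradiction.

**Case 2: the section c_d→…→c_b does not contain a.** Suppose c_k has an arc into the ear with b+2≤k≤d. Passing through the ear from c_k to c_b gives a route C* that skips c_{b+1}. Every replaced arc has a skipped end, so none is in Γ. Hence C* is allowed.

Suppose first that k≠j. Since C* visits v, it lies in D_f. Break it at x and add x→r. As in Step 5, the trees containing this path form a connected subset of X∩Ω. This subset has at least two members, because c_{b+1} has two useful arcs. It does not contain z, which contradicts (F4).

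Therefore, in every tree of X, the path from c_n to r follows Q, except possibly for a detour through the ear from c_{b+1} to c_b.

If k=j, the route C* shows that the arc c_{b+1}→c_b is not in Γ. The detour is then allowed, so X⊆Ω. This contradicts (F2).

Hence arcs into the ear start only at vertices c_k with k≤b+1. Moreover, c_{j−1},…,c₀ are ancestors of v in S. By (F1), v has no arcs to them other than e and f.

Now form a chain along Q. If R={r}, use r as its red root. If R={r,x}, delete r and the out-arcs of x, and use x as its red root. Add a new top vertex y, with a spine arc to c_n and an arc to a new blue root. Redirect e to y.

The vertex y is blue exactly when it uses its arc to the blue root. So the set B of this chain is isomorphic to F(D), and its start forests correspond to trees containing Q. Lemma 4 gives a Hamilton path with an end in Ω. This is the final contradiction. ∎

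## 6. Proof of Theorem 2

Contract all bridges. By (P2), this does not change the flip graph, and every edge now lies in a triangle.

**Groups.** Start with W₀={r}. Repeatedly take an edge su from a chosen vertex s to an unchosen vertex u, and a triangle s,u,u*. If u* is already chosen, the next group is {u}. Otherwise it is {u,u*}. This produces groups W₁,…,W_k in O(n²) time.

Give each group two *designated states*:

- for a single vertex, u→s and u→u*;
- for a pair, (u→s, u*→u) and (u→u*, u*→s).

Suppose the arcs of the groups after W_i are fixed and form a forest rooted in W₀∪…∪W_i. For u and y in this union, let L(u,y) list the arcs from u into the component rooted at y. A *state* of W_i is a choice of its arcs that creates no cycle. Both designated states are always states.

**Paths through the states.** For a single vertex, the states form a clique, so a Hamilton path joins the designated states.

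For a pair, let A be the union of the lists L(u,y) over vertices y in earlier groups, and let B=L(u,u*). Define A* and B* symmetrically. The states are

(A×B*) ∪ (A×A*) ∪ (B×A*).

Snake through the first product starting at the first designated state, and through the third ending at the second designated state. A snake through the middle product can have any prescribed initial first coordinate and any prescribed final second coordinate. So the three snakes can be joined.

In both cases, the path can be generated in time O(i) plus time linear in the number of states.

**The algorithm.** Initialize every group in a designated state and call Gen(k). The call Gen(0) outputs the current tree. The call Gen(i) moves W_i along its path of states, from its current designated state to the other, and calls Gen(i−1) at each state.

Whenever W_i moves, all earlier groups are in designated states. Their arcs stay within the earlier groups and lead to r, so every move is a flip. By induction, every tree is output exactly once.

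**Cost.** Before each recursive call, consider each y∈W_i and the earlier root y* that it now reaches. Append L(u,y) to L(u,y*) for every earlier u, and undo these operations after the call. With linked lists this takes O(i) time.

Every group has at least two states, so each state of W_i produces at least 2^{i−1} outputs. The amortized time per output is therefore O(∑ᵢ i/2^{i−1})=O(1).

The lists use O(n²) space. Each recursion level uses O(n) further space for its arc sets and undo records. ∎

## References

1. N. Behrooznia and T. Mütze. Listing spanning trees of outerplanar graphs by pivot-exchanges. STACS 2025, LIPIcs 327, article 16.
2. M. Bonamy, M. Hoffmann, C. Legrand-Duchesne and G. Rote. A Gray code for arborescences of tournaments. arXiv:2603.28614, 2026.
3. B. Cameron, A. Grubb and J. Sawada. Pivot Gray codes for the spanning trees of a graph ft. the fan. arXiv:2202.01746.
4. F. Gray. Pulse code communication. U.S. Patent 2,632,058, 1953.
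5. D. E. Knuth. *The Art of Computer Programming*, Vol. 4A. Addison-Wesley, 2011. Exercise 7.2.1.6–102.
6. B. Liu and D. Wong. Generating pivot Gray codes for spanning arborescences of complete digraphs and split digraphs in constant amortized time. arXiv:2610.37783, 2026.
7. B. Liu, D. Wong, C.-T. Lam and S.-K. Im. Generating pivot Gray codes for spanning trees of complete graphs in constant amortized time. arXiv:2510.22662.
8. V. V. B. Rao and N. Raju. On tree graphs of directed graphs. *IEEE Transactions on Circuit Theory* 19, 1972.
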